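\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\begin{document}

\begin{center}
{\bf POWER-LAW SINGULARITY OF CONJUGACIES BETWEEN\\
$P$-HOMEOMORPHISMS WITH SEVERAL BREAKS}\footnote{MSC: 37E10, 37C15, 37C45.
Keywords and phrases: circle homeomorphism, break point, total jump, singular
conjugacy, Hausdorff dimension.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $h$ conjugate two piecewise $C^2$ circle homeomorphisms with finitely many
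breaks and different total jumps. It is known that $Dh=0$ almost everywhere. We
prove, for every irrational rotation number, that $h$ is singular at a power
rate. In particular $Dh=0$ outside a set of Hausdorff dimension less than one.
The power rate can fail if the second derivatives only lie in all $L^p$,
$p<\infty$. Conversely, for almost every rotation number, any two lists of jumps
with equal products are realized, on distinct orbits, by maps with an absolutely
continuous conjugacy, and we find the exact set of rotation numbers for which
this holds. For every rotation number we also determine the lists of jumps that
are compatible with an absolutely continuous invariant measure.
\end{abstract}

\section{Introduction}

Consider an orientation preserving homeomorphism $f$ of
$S^1=\mathbb R/\mathbb Z$ whose rotation number $\rho=[k_1,k_2,\dots]$ is
irrational, with convergents $p_n/q_n$. It has a unique invariant probability
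measure $\mu_f$. We call $f$ a \textbf{$P$-homeomorphism} if it is $C^1$ off a
finite set $B(f)$ of break points and $\log Df$ has finite total variation $v$.
The \textbf{jump} at $b$ and the \textbf{total jump} are
\[
\sigma_f(b)=\frac{Df(b-0)}{Df(b+0)},\qquad \sigma_f=\prod_{b\in B(f)}\sigma_f(b).
\]
We say that $f$ is \textbf{piecewise $C^2$} if it is $C^2$ on each closed arc
between consecutive break points, and that it satisfies \textbf{(KO)} if
$\log Df$ is absolutely continuous on these arcs. By Denjoy's theorem
\cite[Ch.~VI]{H}, two $P$-homeomorphisms with the same irrational rotation
number are topologically conjugate.

Breaks tend to make the conjugacy singular. For the conjugacy with a rotation
this was shown by Dzhalilov and Khanin \cite{DK} for one break, and in
\cite{DMS12,AM1} whenever $\sigma_f\ne1$. Pairs of maps with one or two breaks
were treated in \cite{DAT,ADM}. The general result is due to Dzhalilov, Mayer
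and Safarov \cite{DMS} for piecewise $C^{2+\alpha}$ maps and to Adouani \cite{A}
under (KO).

\begin{theorem}[\cite{DMS,A}]\label{old}
If $P$-homeomorphisms $f_1,f_2$ satisfying (KO) have the same irrational
rotation number and $\sigma_{f_1}\neq\sigma_{f_2}$, then every conjugacy $h$
between them has $Dh=0$ almost everywhere.
\end{theorem}

The quantitative results known to us concern invariant measures and restrict the
rotation number. Khanin and Koci\'c \cite{KK} proved that for almost every
$\rho$, but not for every $\rho$, the invariant measure of a $C^{2+\alpha}$ map
with a break has Hausdorff dimension zero. Trujillo \cite{Tr} obtained dimension
zero for generic maps with $\sigma_f=1$. For critical maps of bounded type see
\cite{GS}. Here we estimate the conjugacy between two maps with breaks, for all
$\rho$. Write $|E|$ for the Lebesgue measure of $E$.

\begin{definition}
Let $\kappa>0$. A circle homeomorphism $h$ is \textbf{$\kappa$-singular} if
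there is $C$ such that for every $N\ge1$ some union $E_N$ of at most $N$ arcs
satisfies
\[
|E_N|\le CN^{-\kappa},\qquad |h(S^1\setminus E_N)|\le CN^{-\kappa}.
\]
\end{definition}

The sets $h(S^1\setminus E_N)$ show that $h^{-1}$ is then $\kappa$-singular too.
The main theorem of the paper reads as follows.

\begin{theorem}\label{main}
Let $f_1,f_2$ be $P$-homeomorphisms with the same irrational rotation number and
with $\sigma_{f_1}\ne\sigma_{f_2}$. Suppose that either
\begin{enumerate}
\item[(1)] $f_1,f_2$ are piecewise $C^2$, or
\item[(2)] $f_1,f_2$ satisfy (KO) and $\log q_n=O(n)$, which holds for almost
every $\rho$.
\end{enumerate}
Then every conjugacy $h$ between them is $\kappa$-singular for some $\kappa>0$.
\end{theorem}

\begin{corollary}\label{cor}
In this situation put $\gamma=1/(1+\kappa)<1$. Then
\begin{enumerate}
\item[(1)] $Dh(x)$ exists and equals $0$ for all $x$ outside a set of Hausdorff
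dimension at most $\gamma$;
\item[(2)] there is a Borel set $X$ of packing dimension at most $\gamma$ such
that $h(S^1\setminus X)$ has Hausdorff dimension at most $\gamma$.
\end{enumerate}
The same holds for $h^{-1}$. In particular, if $f$ is piecewise $C^2$ and
$\sigma_f\ne1$, then $\mu_f$ has packing dimension less than one for every
irrational $\rho$.
\end{corollary}

Unlike Theorem \ref{old}, Theorem \ref{main} does not hold for all $\rho$ under
(KO) alone.

\begin{proposition}\label{smooth}
For every $\sigma\ne1$ there is a $P$-homeomorphism $f$ with irrational rotation
number and one break, of jump $\sigma$, such that $f$ satisfies (KO),
$D^2f\in L^p$ for all $p<\infty$, and the conjugacy of $f$ with the rotation is
not $\kappa$-singular for any $\kappa>0$.
\end{proposition}

We next ask whether any other condition on the jumps forces singularity. Jumps
on one orbit can be merged by a piecewise smooth conjugacy, so we say that $f$
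\textbf{realizes} a list $(\sigma_1,\dots,\sigma_m)$ of positive numbers
different from $1$ if it has exactly $m$ break points, lying on distinct orbits
and having these jumps. The empty list has product $1$. As in the rigidity
theorem of Khanin and Teplinsky \cite{KT}, let $M_e$ and $M_o$ be the sets of
$\rho$ for which $(k_{2n})$, respectively $(k_{2n-1})$, is bounded. Both are
null sets. Call a pair $(\sigma,\rho)$ \textbf{exceptional} if
\[
\sigma>1,\ \rho\in M_e,\qquad\text{or}\qquad\sigma<1,\ \rho\in M_o,
\qquad\text{or}\qquad\sigma=1,\ \rho\in M_e\cap M_o.
\]

\begin{theorem}\label{conv}
For $\sigma>0$ and irrational $\rho$ the following are equivalent.
\begin{enumerate}
\item[(1)] Any two lists with product $\sigma$ are realized by piecewise $C^2$
maps with rotation number $\rho$ that have a conjugacy $h$ with $h$ and $h^{-1}$
absolutely continuous.
\item[(2)] The pair $(\sigma,\rho)$ is not exceptional.
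\end{enumerate}
\end{theorem}

Thus, for almost every $\rho$, two lists force singularity if and only if their
products differ. For invariant measures we obtain the answer for every $\rho$.

\begin{theorem}\label{inv}
A list $(\sigma_1,\dots,\sigma_m)$ is realized by a piecewise $C^2$ map with
irrational rotation number $\rho$ and absolutely continuous invariant measure if
and only if $\sigma_1\cdots\sigma_m=1$ and one of the following holds:
\begin{enumerate}
\item[(1)] $\rho$ is not of bounded type;
\item[(2)] for all $i\ne j$ there is $Z\subset\{1,\dots,m\}$ with $i\in Z$,
$j\notin Z$ and $\prod_{r\in Z}\sigma_r=1$.
\end{enumerate}
In case (2) the map can be chosen piecewise linear.
\end{theorem}

The first example of this kind is due to Teplinsky \cite{Te}; it has four breaks
and $\sum k_n^{-1}<\infty$. Case (1) allows two breaks. By Herman's theorem
\cite{H} such a map cannot be piecewise linear; see \cite{DMDA} for typical
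nonlinear maps with two breaks. The necessity of (2) for bounded type extends a
result of Dzhalilov and Liousse \cite{DL}. The list $(2,2,\frac12,\frac12)$
satisfies (2) and so gives an example for \emph{every} irrational $\rho$. This
contradicts the bounded type assertions of \cite[Theorem B]{AM1} and of the Main
Theorem of \cite{AM2}, as they are stated in \cite{AM2}; we do not use them. For
exceptional $(\sigma,\rho)$ we do not classify all pairs of lists, and give only
a necessary condition (Proposition \ref{nec}).

Several ideas are borrowed. Grouping the $q_n$-preimages of break points into
clusters comes from \cite{DMS}, and the convexity of renormalizations from
\cite{KV,KK}. Lemma \ref{equi} is close to the uniqueness of automorphic
measures \cite{DY}, and the sums in Proposition \ref{hell} are those of Kakutani
\cite{Ka}. The examples are built by successive conjugations, as in \cite{AK}.
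Step coboundaries like the ones behind case (2) of Theorem \ref{inv} are studied
in \cite{Me,CM}.

\section{Preliminaries and Notations}

Let $f$ be a $P$-homeomorphism with irrational rotation number $\rho$, and put
$\mu=\mu_f$. The \emph{measure} of an arc means its $\mu$-measure, and its
\emph{length} its Lebesgue measure. The numbers $\theta_n=|q_n\rho-p_n|$ satisfy
\[
\theta_{n-1}=k_{n+1}\theta_n+\theta_{n+1},\qquad
\frac1{2q_n}<\theta_{n-1}<\frac1{q_n},
\]
and $\operatorname{dist}(j\rho,\mathbb Z)\ge\theta_{n-1}$ for $0<|j|<q_n$. The
map $f^{q_n}$ moves each point across an arc of measure $\theta_n$, to the left
for odd $n$ and to the right for even $n$. We identify it with the corresponding
lift and put
\[
\ell_n(x)=|f^{q_{n-1}}(x)-x|,\qquad S_q=\sum_{j=0}^{q-1}Df^j,\qquad
Lz=(z\circ f)\,Df .
\]
The operator $L$ preserves integrals and $L^1$ norms. Under (KO) the function
$\cN_f=D\log Df$ is integrable, $\int\cN_f=\log\sigma_f$, and
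$D\log Df^q=\sum_{j<q}L^j\cN_f$.

We use the following classical estimates (\cite[Ch.~VI]{H}, \cite[\S2]{DMS}).
First,
\begin{equation}\label{den}
e^{-v}\le Df^{q_n}\le e^v,\qquad e^{-v}\le\frac{Df^j(x)}{Df^j(y)}\le e^v
\end{equation}
for $|j|\le q_n$ and $x,y$ in an arc of measure at most $\theta_{n-1}$. This
gives $\ell_{n+1}\le e^v\ell_n$ and $\ell_{n+2}\le\lambda^2\ell_n$, where
$\lambda=(1+e^{-v})^{-1/2}$. Second, by the Denjoy--Koksma inequality, every arc
$J$ and point $b$ satisfy
\begin{equation}\label{dk}
\bigl|\#\{0\le j<q_n: f^{-j}(b)\in J\}-q_n\mu(J)\bigr|\le2 .
\end{equation}

Fix $K\ge7$. Below, $n$ is large, $C$ and $c$ are positive constants independent
of $n$, and $\asymp$ means equality up to such constants.

\begin{definition}
An arc $I$ is an \textbf{$n$-block} if $K\le q_n\mu(I)\le2K$.
\end{definition}

\begin{lemma}\label{block}
Let $I$ be an $n$-block.
\begin{enumerate}
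\item[(a)] Every arc of measure $\theta_{n-1}$ that meets $I$ has length
$\asymp|I|$. In particular $\ell_n\asymp|I|$ on $I$.
\item[(b)] The arcs $f^j(I)$, $0\le j<q_n$, cover every point between $K-2$ and
$2K+2$ times. On $I$ we have $Df^j\asymp|f^j(I)|/|I|$ for $0\le j\le q_n$, and
$S_{q_n}\asymp1/|I|$.
\item[(c)] We have $|I|\le C\lambda^n$, and an $(n+l)$-block in $I$ has length
at most $C\lambda^l|I|$.
\end{enumerate}
Moreover, $f$ is ergodic with respect to Lebesgue measure.
\end{lemma}

\pf{Lemma \ref{block}} We have $K\theta_{n-1}\le\mu(I)\le4K\theta_{n-1}$. So
boundedly many consecutive $f^{q_{n-1}}$-images of the arc in (a) cover $I$, and
one of them lies in $I$. Now (a) and (b) follow from \eqref{den} and \eqref{dk},
and (c) follows from (a) and the decay of $\ell_n$. Finally, let $E$ be an
invariant set, and let $I_n$ be $n$-blocks containing a density point of $E$. By
(b), $|S^1\setminus E|\le C|I_n\setminus E|/|I_n|\to0$. \qed

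\section{On the distortion of the conjugacy on blocks}

In this section $f_1,f_2$ satisfy (KO) and $h\circ f_1=f_2\circ h$. Blocks refer
to $f_1$; their $h$-images are blocks for $f_2$. Let $\mathcal B$ be the
disjoint union of $B(f_1)$ and $B(f_2)$. Put
\[
s(b)=\log\sigma_{f_1}(b),\ \ \hat b=b\quad(b\in B(f_1)),\qquad
s(b)=-\log\sigma_{f_2}(b),\ \ \hat b=h^{-1}(b)\quad(b\in B(f_2)).
\]
The points $f_1^{-j}(\hat b)$, $0\le j<q_n$, are the \textbf{$q_n$-preimages} of
$b$. For an $n$-block $I$ let $A_1:I\to[0,1]$ and $A_2:h(I)\to[0,1]$ be the
increasing affine bijections, and set
\[
\delta(I)=\max_I|A_2\circ h-A_1|.
\]
Let $I^{(r)}$, $r=1,2$, be $I$ with an arc of measure $r/q_n$ removed at each
end. Then $f_1^{q_n}(I^{(1)})\subset I$.

Consider a sequence of $n$-blocks $I$ with $n\to\infty$. After passing to a
subsequence, each $b\in\mathcal B$ has a constant number of $q_n$-preimages in
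$I$, their $A_1$-images converge, and $A_1(I^{(r)})\to[t_r,t_r']$. We then call
the sequence \textbf{convergent}. By Lemma \ref{block}(a), $t_1<t_2<t_2'<t_1'$,
and different preimages of the same $b$ have different limits. Let $Z(t)$ be the
set of those $b\in\mathcal B$ that have a preimage with limit $t$.

\begin{lemma}\label{cluster}
If $\delta(I)\to0$ along a convergent sequence, then $\sum_{b\in Z(t)}s(b)=0$
for every $t\in(t_1,t_1')$.
\end{lemma}

\pf{Lemma \ref{cluster}} We work on a compact interval in $(t_1,t_1')$ with $t$
in its interior. The maps $G_i=A_if_i^{q_n}A_i^{-1}$ are uniformly Lipschitz and
are conjugate by $A_2hA_1^{-1}$, which tends uniformly to the identity. Hence
$G_1-G_2\to0$ uniformly.

Write $\log DG_i$ as a continuous function plus a step function. The step
functions have boundedly many steps, of bounded size. The continuous parts are
equicontinuous. Indeed, for $i=1$ the variation over $A_1(J)$ is at most
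$\sum_{j<q_n}\int_{f_1^j(J)}|\cN_{f_1}|$. By Lemma \ref{block}(b) these arcs
have total length at most $C|J|/|I|$ and overlap at most $2K+2$ times, while
$\cN_{f_1}\in L^1$. The case $i=2$ is the same.

So along a subsequence $\log DG_i$ converges, boundedly and off a finite set, to
a piecewise continuous function $\chi_i$, and
\[
\chi_i(t-0)-\chi_i(t+0)=\sum_{b\in Z(t)\cap B(f_i)}\log\sigma_{f_i}(b).
\]
Since $G_1-G_2\to0$, we have $\chi_1=\chi_2$ almost everywhere. The lemma
follows. \qed

\medskip
Assume now that $\sigma_{f_1}\ne\sigma_{f_2}$, that is
$\sum_{\mathcal B}s(b)\ne0$, and choose $K$ so large that
\begin{equation}\label{K}
(K-4)\Bigl|\sum_{b\in\mathcal B}s(b)\Bigr|>2\sum_{b\in\mathcal B}|s(b)|.
\end{equation}

\begin{lemma}\label{gap}
There is $\delta_0>0$ such that $\delta(I)\ge\delta_0$ for all $n$-blocks $I$
with $n$ large.
\end{lemma}

\pf{Lemma \ref{gap}} Otherwise $\delta(I)\to0$ along a convergent sequence.
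Choose $t\in(t_1,t_2)$ and $t'\in(t_2',t_1')$ that are not limits of preimages,
and put $J=A_1^{-1}[t,t']$. Eventually $J\supset I^{(2)}$, so
$q_n\mu(J)\ge K-4$. Let $m_b$ be the number of $q_n$-preimages of $b$ in $J$.
Lemma \ref{cluster} gives $\sum m_bs(b)=0$ for large $n$, and \eqref{dk} gives
$|m_b-q_n\mu(J)|\le2$. This contradicts \eqref{K}. \qed

\medskip
An arc of measure at least $K/q_n$ can be cut into $n$-blocks. We may therefore
fix partitions $\cP_n$, $n\ge n_0$, of the circle into $n$-blocks such that
$\cP_{n+1}$ refines $\cP_n$.

\begin{proposition}\label{hell}
There is $\vartheta<1$ with $\sum_{I\in\cP_n}\sqrt{|I|\,|h(I)|}\le C\vartheta^n$.
\end{proposition}

\pf{Proposition \ref{hell}} Let $I\in\cP_n$ be divided into blocks
$I_j\in\cP_{n+l}$. Put $u_j=|I_j|/|I|$, $w_j=|h(I_j)|/|h(I)|$ and
$R=\sum\sqrt{u_jw_j}$. By Lemma \ref{block}(c) we can fix $l$ so that always
$u_j,w_j\le\delta_0/4$. Lemma \ref{gap} and the Cauchy--Schwarz inequality give
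\[
\frac{\delta_0}2\le\sum_j|u_j-w_j|
=\sum_j|\sqrt{u_j}-\sqrt{w_j}|\,(\sqrt{u_j}+\sqrt{w_j})\le2\sqrt{1-R^2}.
\]
Thus the sum in the proposition is multiplied by at most
$(1-\delta_0^2/16)^{1/2}$ when $n$ increases by $l$. \qed

\medskip
This already implies Theorem \ref{old}. To pass from a rate in $n$ to a power
law, we must show that most of the length lies in blocks that are not too short,
however large the $k_n$ are.

\section{Lengths of blocks for maps with nontrivial total jump}

In this section $f$ is piecewise $C^2$.

\begin{lemma}\label{equi}
The ratio $(D\log Df^{q_n})/S_{q_n}$ tends to $\log\sigma_f$, uniformly off the
break points of the iterates $f^j$, $j\le q_n$.
\end{lemma}

\pf{Lemma \ref{equi}} The ratio at $x$ is the integral of $\cN_f$ against the
probability measure
\[
m_{n,x}=S_{q_n}(x)^{-1}\sum_{j<q_n}Df^j(x)\,\delta_{f^j(x)}.
\]
As $\cN_f$ is piecewise continuous, it suffices to show that every weak limit
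$m$ of such measures, with $n\to\infty$, is Lebesgue measure. Let $I\ni x$ be an
$n$-block. By Lemma \ref{block}, the weight of $f^j(x)$ is at most $C|f^j(I)|$,
and so $m_{n,x}(J)\le C(|J|+\lambda^n)$ for every arc $J$. Hence $m$ has a
bounded density $w$. For continuous $z$ we have
\[
\int(Lz-z)\,dm_{n,x}=\frac{L^{q_n}z(x)-z(x)}{S_{q_n}(x)}\to0 .
\]
Since $Lz$ is piecewise continuous, $\int(Lz-z)w\,dx=0$. Thus $w\circ f^{-1}=w$,
and $w=1$ by ergodicity. \qed

\begin{proposition}\label{mom}
If $\sigma_f\neq1$, then $\sum_{I\in\cP_n}|I|^{3/4}\le C_1^n$ for some $C_1>1$.
\end{proposition}

\pf{Proposition \ref{mom}} Let $I\in\cP_n$ and $d=f^{q_n}-\id$, so that
$|d|=\ell_{n+1}$. The break points of the $f^j$, $j\le q_n$, cut $I$ into
boundedly many arcs. By Lemmas \ref{equi} and \ref{block}(b), $D^2d$ has
constant sign on each of them and $|D^2d|\ge a:=c/|I|$.

On such an arc the set where $|Dd|\le\sqrt{at}$ is an interval of length at most
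$2\sqrt{t/a}$. On each of the at most two remaining intervals, the set where
$|d|\le t$ has length at most $2t/\sqrt{at}$. Therefore
\[
|\{x\in I:|d(x)|\le t\}|\le C\sqrt{t|I|}\qquad(t>0).
\]
Applying Lemma \ref{block}(a) to the blocks $I'\in\cP_{n+1}$ in $I$, we get
\[
\sum_{I'\subset I}|I'|^{3/4}\le C\int_I|d|^{-1/4}dx
\le C|I|^{3/4}+C|I|^{1/2}\int_{|I|^{-1/4}}^\infty\frac{dy}{y^2}\le C|I|^{3/4}.
\]
Induction on $n$ completes the proof. \qed

\section{Proof of Theorem \ref{main}}

\pf{Theorem \ref{main}} The conclusion is symmetric in $h$ and $h^{-1}$, so we
may assume $\sigma_{f_1}\ne1$. Then $\sum_{I\in\cP_n}|I|^{3/4}\le C_1^n$ for
some $C_1>1$. In case (1) this is Proposition \ref{mom}, and in case (2) it
holds because $\cP_n$ has at most $q_n$ elements. Put $a=(2C_1)^4$. The blocks
of $\cP_n$ shorter than $a^{-n}$ have total length at most
$a^{-n/4}C_1^n=2^{-n}$.

Given a large $N$, choose $n$ with $a^n\le N<a^{n+1}$. Let $S^1\setminus E_N$ be
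the union of those $I\in\cP_n$ for which $|I|\ge a^{-n}$ and $|I|\ge|h(I)|$.
There are at most $N$ of them, so $E_N$ is a union of at most $N$ arcs. By
Proposition \ref{hell},
\[
|h(S^1\setminus E_N)|\le C\vartheta^n,\qquad|E_N|\le2^{-n}+C\vartheta^n .
\]
Thus $h$ is $\kappa$-singular with $a^{-\kappa}=\max\{\vartheta,1/2\}$. \qed

\pf{Corollary \ref{cor}} Let $r=2^{-j}$ and $N=\lceil r^{-\gamma}\rceil$, so
that $N^{-\kappa}\le r^{1-\gamma}$. Write $E^j=E_N$. Each of the sets $E^j$ and
$h(S^1\setminus E^j)$ meets at most $Cr^{-\gamma}$ dyadic arcs of length $r$.
Hence every $\bigcap_{j\ge j_0}E^j$ has upper box dimension at most $\gamma$,
and $\limsup_j h(S^1\setminus E^j)$ has Hausdorff dimension at most $\gamma$.
This proves (2) with $X=\liminf_j E^j$. If $f_2$ is the rotation, then
$\mu_{f_1}(X)=|h(X)|=1$.

For (1), fix $\beta>0$ and call a dyadic arc $J$ of length $r$ bad if
$|h(J)|>r^{1+\beta}$. At most $Cr^{1-\gamma}/r^{1+\beta}$ bad arcs miss $E^j$,
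so there are at most $Cr^{-\gamma-\beta}$ in all. The points that lie in or next
to a bad arc for infinitely many $j$ form a set of Hausdorff dimension at most
$\gamma+\beta$. At every other point $|h(x+t)-h(x)|=O(|t|^{1+\beta})$, so
$Dh(x)=0$. Now let $\beta\to0$. \qed

\pf{Proposition \ref{smooth}} By reflection we may take $\sigma>1$. A lift $f$
with a single break at $0$, of jump $\sigma$, is determined by $f(0)$ and by a
function $\cN_f$ with integral $\log\sigma$. The lifts with
$\cN_f\in\bigcap_{p<\infty}L^p$ thus form a complete metric space. Those with
irrational rotation number form a $G_\delta$ subset $\mathcal X$, which is a
Baire space.

Let $\mathcal O_r$ be the set of $f\in\mathcal X$ such that, for some $N\ge r$,
the supremum of $\mu_f(E)$ over unions $E$ of at most $N$ arcs with
$|E|\le N^{-1/r}$ is less than $1/2$. By unique ergodicity the distribution
function of $\mu_f$ depends continuously on $f\in\mathcal X$ in the uniform
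norm, so $\mathcal O_r$ is open. Every $f\in\bigcap_r\mathcal O_r$ is as
required. It remains to show that $\mathcal O_r$ is dense.

Let $f\in\mathcal X$. Take a rational $p/q$ slightly larger than its rotation
number, and the largest $t$ for which $f_0=f+t$ has rotation number $p/q$. Then
$t$ is small, and $F=f_0^q-p$ satisfies $F\ge\id$ and has a fixed point $x_0$.
All corners of $F$ are concave, so the orbit of $x_0$ avoids the break and
$DF(x_0)=1$. Let $0\le\chi\le1$ be smooth, supported in $(-1,1)$ and equal to
$1$ near $0$. On $W=(x_0-\eta,x_0+\eta)$ put
\[
\tilde F(x)=F(x)-\chi\Bigl(\frac{x-x_0}\eta\Bigr)(F(x)-x).
\]
On $W$ we have $|DF-1|\le\int_W|D^2F|$ and $|F-\id|\le\eta\int_W|D^2F|$. Hence
every $L^{p'}(W)$ norm of $D^2\tilde F$, $p'<\infty$, is at most $C$ times that
of $D^2F$, and so tends to $0$ with $\eta$. Let
$\tilde f=f_0^{1-q}\circ\tilde F+p$ on $W$, and $\tilde f=f_0$ on the rest of
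the circle. For small $\eta$ the map $\tilde f$ is close to $f_0$, and
$\tilde f^q-p\ge\id$, with equality on an arc $W_0$.

There are arbitrarily small $\varepsilon>0$ with
$\tilde f+\varepsilon\in\mathcal X$. The map
$F_\varepsilon=(\tilde f+\varepsilon)^q-p$ moves every point by at least
$\varepsilon$, and the points of $W_0$ by at most $C\varepsilon$. All arcs
$[x,F_\varepsilon(x)]$ have the same invariant measure, and $W_0$ contains at
least $c/\varepsilon$ disjoint ones. So every arc $J$ has measure at most
$C(|J|+\varepsilon)$, with $C$ independent of $\varepsilon$. The supremum above
is therefore at most $C(N^{-1/r}+N\varepsilon)$, which is less than $1/2$ if we
take $N$ large and then $\varepsilon$ small. \qed

\section{Moving the break points along an orbit}

Fix $\sigma>0$ and an irrational $\rho$, and put $\omega=\log\sigma$. Let $g$ be
the rotation by $\rho$ if $\omega=0$. Otherwise let
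$g(x)=t+(e^{\omega x}-1)/(e^\omega-1)$ on $[0,1]$, with $t$ chosen to give
rotation number $\rho$. Then $\cN_g=\omega$, and the jump of $g$ at $0$ is
$\sigma$. In this section $L,S_q,\ell_n,\mu$ refer to $g$, and $x_l=g^l(0)$.
Piecewise continuous or piecewise $C^1$ functions have finitely many pieces and
are regular up to the endpoints. For them $D$ denotes the derivative on the
pieces, and $[U](x)=U(x-0)-U(x+0)$.

For piecewise $C^1$ functions $U$ on the circle define
\[
\psi_U=\log Dg+U\circ g-U,\qquad
\nu_U=e^{-U}D\psi_U=e^{-U}\bigl(\omega+(L-1)DU\bigr).
\]
These are $\log Df$ and, up to a constant factor, $\cN_f$, for the conjugate $f$
of $g$ by a map with derivative proportional to $e^U$. Fix nonzero
$s_1,\dots,s_m$ with sum $\omega$. We say that $U$ has \textbf{type}
$(l_1,\dots,l_m)$, where the $l_i\ge0$ are distinct integers, if
$[\psi_U](x_{l_i})=s_i$ and $\psi_U$ has no other jumps. Every type occurs: take
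any $U$ whose only jumps are $[U](x_j)=\sum_{l_i<j}s_i-\omega$ for $j\ge1$.

\begin{lemma}\label{limit}
Let $U_r$ have type $(l^r_1,\dots,l^r_m)$. Suppose that $U_r$ and $e^{U_r}$
converge in $L^1$, that $\nu_{U_r}$ converges uniformly to a continuous function
$\nu$, and that the points $x_{l^r_i}$ converge to points $b_i$ on distinct
orbits. Then $(e^{s_1},\dots,e^{s_m})$ is realized by a piecewise $C^2$ map
$f=HgH^{-1}$ with $H$ and $H^{-1}$ absolutely continuous. If $\nu=0$, then $f$
is piecewise linear.
\end{lemma}

\pf{Lemma \ref{limit}} Let $U=\lim U_r$, $a=\int e^U$ and
$H(x)=a^{-1}\int_0^xe^U$. Since $DH>0$ almost everywhere, $H$, $H^{-1}$ and $f$
are absolutely continuous. Almost everywhere $\log Df\circ H=\psi$, where
$\psi=\log Dg+U\circ g-U$ is the $L^1$ limit of $\psi_{U_r}$. Passing to the
limit, the distributional derivative of $\psi$ is
$\nu e^Udx-\sum s_i\delta_{b_i}$. So $f$ has jump $e^{s_i}$ at $H(b_i)$, and
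between these points $\log Df$ has the continuous derivative
$a\,\nu\circ H^{-1}$. \qed

\medskip
In the next two lemmas $(\sigma,\rho)$ is not exceptional. We let $n\to\infty$
along a sequence on which $k_{n+1}\to\infty$, with $n$ odd if $\omega>0$ and
even if $\omega<0$. Write $q=q_n$ and $F=g^q$. The first lemma moves a jump for
the map $F$, and the second spreads this change over $q$ iterates of $g$.

\begin{lemma}\label{local}
Fix $l\ge0$ and $s\in\mathbb R$, and put $y=x_{l+1}$, $\xi=F^{-1}(y)$,
$\ell=\ell_n(\xi)$. There are an arc $J$ centred at $\xi$, with
$\mu(J)\le\theta_{n-1}$ and $|J|\asymp\ell$, and a piecewise $C^1$ function $V$,
with the following properties. Both $V$ and $V\circ F$ vanish outside $J$, the
only jump of $V$ is $[V](y)=-s$, and
\[
\|V\|_\infty=O(1),\qquad\|V\|_1=o(\ell),\qquad
\bigl\|(L^q-1)DV-\omega S_q(e^V-1)\bigr\|_\infty=o(1/\ell).
\]
\end{lemma}

\pf{Lemma \ref{local}} Let $A_0$ be the short arc between $\xi$ and $y$. Put
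$A_j=F^j(A_0)$ and $\beta_j=L^{-jq}(\mathbf 1_{A_0}/|A_0|)$. Thus $\beta_j$ is a
probability density on $A_j$, and $\beta_j\asymp1/|A_j|$ there for
$|j|\le k_{n+1}$, by \eqref{den}. Given finitely many consecutive weights
$a_j>0$ with sum $1$, including $a_0$ and $a_1$, let $V_0$ vanish outside the
corresponding arcs $A_j$, have the single jump $[V_0](y)=-s$, and satisfy
$DV_0=-s\sum a_j\beta_j$. Then $|V_0|\le|s|$ and
\begin{equation}\label{ramp}
(L^q-1)DV_0=-s\sum_j(a_{j+1}-a_j)\beta_j .
\end{equation}

\emph{Case $\omega=0$.} Here $|A_j|=\theta_n\asymp\ell/k_{n+1}$. Take
$|J|=\ell$, $M=\lceil k_{n+1}^{2/3}\rceil$, $a_j=(M-|j|)/M^2$ for $|j|<M$, and
$V=V_0$. The support of $V$ has length $O(M\theta_n)=o(\ell)$, and \eqref{ramp}
is $O(M^{-2}\theta_n^{-1})=o(1/\ell)$.

\emph{Case $\omega\ne0$.} The point $\xi=x_{l+1-q}$ is a break point of $F$, and
$F$ is smooth on the two arcs $I^\pm$ of measure $\theta_{n-1}$ adjacent to
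$\xi$. Let $d=|F-\id|$. Since $D^2F=\omega S_q\,DF$, the parity of $n$ gives
$-D^2d\asymp1/\ell$ on $I^\pm$. By \eqref{den}, $d\ge e^{-v}d(\xi)$ at the
endpoints of $I^\pm$, hence on all of $I^\pm$ by concavity. As $I^+$ contains
$k_{n+1}$ disjoint arcs with endpoints $x$ and $F(x)$, we get
$|A_0|=d(\xi)=O(\ell/k_{n+1})$.

Now $d$ is positive at the far ends of $I^\pm$, so the bound on $D^2d$ forces
$Dd(\xi+0)\ge c$ and $Dd(\xi-0)\le-c$. Consequently there are $\Lambda>1$,
independent of $n$, and an arc $J$ centred at $\xi$, with
$\mu(J)\le\theta_{n-1}$ and $|J|\asymp\ell$, such that $DF\ge\Lambda$ on the
half of $J$ that contains $A_0$, and $DF\le\Lambda^{-1}$ on the other half.

Let $M_\pm$ be maximal with $A_j\subset J$ for $-M_--1\le j\le M_+$, and put
$M=M_-+M_++1$. Then $M<k_{n+1}$. The lengths $|A_j|$ grow away from $\xi$ by
factors between $\Lambda$ and $e^v$. Hence $M_\pm\to\infty$, the two outermost
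arcs on each side have length $\asymp\ell$, and
\[
|A_j|\le C\Lambda^{-r_j}\ell,\qquad\text{where }
r_j=\begin{cases}M_+-j+1,&1\le j\le M_+,\\ M_-+j+1,&-M_-\le j\le0.\end{cases}
\]
Take $a_j=1/M$ for $-M_-\le j\le M_+$. Then \eqref{ramp} is $O(1/(M\ell))$. Also
$|V_0|\le|s|r_j/M$ on $A_j$, so $\|V_0\|_1=O(\ell/M)$.

It remains to account for $E=\omega S_q(e^{V_0}-1)$. Its restriction $E_j$ to
$A_j$ satisfies $|E_j|\le Cr_j/(M\ell)$. Transport it to the end of its side:
put $\tilde E_j=L^{(j-M_+)q}E_j$ for $j\ge1$ and $\tilde E_j=L^{(j+M_-)q}E_j$
for $j\le0$. The bounds on $DF$ give
$|\tilde E_j|\le C\Lambda^{-r_j}r_j/(M\ell)$. By telescoping,
$E_j-\tilde E_j=(L^q-1)\zeta_j$, where $\pm\zeta_j$ is a sum of $r_j-1$ iterates
of $E_j$ under powers of $L^q$, supported in the arc
$A=A_{-M_-}\cup\dots\cup A_{M_+}$. So $\|\zeta_j\|_1\le Cr_j^2\Lambda^{-r_j}/M$,
and $\zeta=\sum\zeta_j$ satisfies
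\[
\|\zeta\|_1=O(1/M),\qquad\|(L^q-1)\zeta-E\|_\infty=O(1/(M\ell)).
\]
Let $w$ be the continuous function supported in $A$ with
$Dw=\zeta-(\int\zeta)\beta_{M_+}$. Then $\|w\|_\infty=O(1/M)$ and
$(L^q-1)Dw=E+O(1/(M\ell))$. Since $S_q=O(1/\ell)$ on $J$, the function $V=V_0+w$
has the stated properties. \qed

\begin{lemma}\label{move}
Let $U$ have type $(l_1,\dots,l_m)$ and fix $i$. For large $n$ in our sequence
there is a piecewise $C^1$ function $u$ such that $U+u$ has the type obtained by
replacing $l_i$ with $l_i+q_n$, and
\[
\|u\|_\infty=O(1),\qquad\|u\|_1\to0,\qquad\|\nu_{U+u}-\nu_U\|_\infty\to0 .
\]
\end{lemma}

\pf{Lemma \ref{move}} Apply Lemma \ref{local} with $l=l_i$ and $s=s_i$. The arcs
$J_j=g^j(J)$, $0\le j<q$, have disjoint interiors. By Lemma \ref{block},
$\sum|J_j|\asymp1$ and $Dg^j\asymp|J_j|/\ell$ on $J$. Put
$\Phi=\omega+(L-1)DU$, a fixed bounded function, and
\[
e_j=(e^V-1)L^j\Phi,\qquad R=(L^q-1)DV-\sum_{j<q}e_j .
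\]
Then $\|e_j\|_1=o(|J_j|)$ uniformly in $j$. Since
$\sum_{j<q}L^j\Phi=\omega S_q+(L^q-1)DU$ and the last term is bounded, we have
$\|R\|_\infty=o(1/\ell)$.

Let $\tau_j=|J_j|/\sum_{j'}|J_{j'}|$. Let $Y_j$ be the continuous function
supported in $J$ whose derivative on $J$ is $e_j+\tau_jR$ minus the mean of this
function over $J$. Since $(L^q-1)DV$ has mean zero,
\begin{equation}\label{Y}
\sum_{j<q}DY_j=(L^q-1)DV,\qquad
\|DY_j-e_j\|_\infty=o(|J_j|/\ell),\qquad\|Y_j\|_\infty=o(|J_j|).
\end{equation}
Define $u=0$ outside $\bigcup J_j$, and $u\circ g^j=V+\sum_{j'<j}Y_{j'}$ on $J$
for $0\le j<q$. Then $u=V\circ g^{-j}+o(1)$ on $J_j$, which gives the bounds on
$\|u\|_\infty$ and $\|u\|_1$. The only jumps of $u$ are $[u]=-s$ at
$x_{l+1},\dots,x_{l+q}$. So $u\circ g-u$ has jump $-s$ at $x_l$, jump $s$ at
$x_{l+q}$, and no others. Thus $U+u$ has the required type.

We have $Du=\sum_{j<q}L^{-j}z_j$ with $z_j=DV+\sum_{j'<j}DY_{j'}$, and
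$z_q=L^qz_0$ by \eqref{Y}. Summation by parts gives
$(L-1)Du=\sum_{j<q}L^{-j}DY_j$. On $J_j$ this equals
$\Phi\,(e^{V\circ g^{-j}}-1)+o(1)$, by \eqref{Y}, and off these arcs it is zero.
Hence
\[
\nu_{U+u}-\nu_U=e^{-U-u}\bigl((L-1)Du-\Phi\,(e^u-1)\bigr)=o(1)
\]
uniformly. \qed

\medskip
The function $\nu_{U+u}$ may have small discontinuities. The next lemma allows
us to remove them in the limit.

\begin{lemma}\label{repair}
Let $U$ be piecewise $C^1$, $\nu$ continuous and $\varepsilon>0$. There are a
continuous piecewise $C^1$ function $w$ and a continuous function $\nu'$ with
\[
\|w\|_\infty<\varepsilon,\qquad\|\nu_{U+w}-\nu'\|_\infty<\varepsilon,\qquad
\|\nu'-\nu\|_\infty\le\|\nu_U-\nu\|_\infty .
\]
\end{lemma}

\pf{Lemma \ref{repair}} Let $T$ be the finite set of discontinuities of $\nu_U$,
and $T_\eta$ its $\eta$-neighbourhood. Put $\nu'=\nu_U$ outside $T_\eta$, and
let $\nu'-\nu$ be affine on each component of $T_\eta$, so that $\nu'$ is
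continuous. The function $e_*=e^U(\nu'-\nu_U)$ is supported in $T_\eta$ and is
bounded uniformly in $\eta$. For $Q\ge1$ put
\[
e_j=(e_*/S_Q)\circ g^{-j},\qquad z=\sum_{j<Q}\sum_{i<j}L^ie_j .
\]
Then $e_*=\sum_{j<Q}L^je_j$, so that $(L-1)z=e_*-\sum_{j<Q}e_j$ and
$\|z\|_1\le Q\|e_*\|_1$. For small $\eta$ an orbit segment of length $Q$ meets
$T_\eta$ at most $\#T$ times, whence $|\sum e_j|\le C/\min S_Q$ with $C$
independent of $Q$ and $\eta$.

Let $w$ be the primitive of $z-\int z$ with $w(0)=0$. Take first $Q=q_n$ large,
so that $\min S_Q$ is large by Lemma \ref{block}, and then $\eta$ small. Then
$w$ and $(L-1)Dw-e_*$ are as small as we please in the uniform norm. It remains
to note that $\nu_{U+w}=e^{-w}\bigl(\nu'+e^{-U}((L-1)Dw-e_*)\bigr)$. \qed

\section{Proofs of Theorems \ref{conv} and \ref{inv}}

We begin with the obstruction, in the notation of Section 3.

\begin{proposition}\label{nec}
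Let $f_1,f_2$ be piecewise $C^2$ and suppose that their conjugacy $h$ is not
singular. Assume that $\rho$ is of bounded type, or that $\rho\in M_e$ and all
jumps of $f_1$ exceed $1$, or that $\rho\in M_o$ and all jumps of $f_1$ are less
than $1$. If $b,b'\in B(f_1)$ lie on different orbits, then there is
$Z\subset\mathcal B$ with $b'\in Z$, $b\notin Z$ and $\sum_{z\in Z}s(z)=0$.
\end{proposition}

\pf{Proposition \ref{nec}} Write $f=f_1$. We first show that for all large $n$
\begin{equation}\label{geom}
\ell_{n+1}(b')\ge c\,\ell_n(b').
\end{equation}
For the $n$ along which $k_{n+1}$ is assumed bounded, this follows from
\eqref{den}. For the other $n$, the assumption on the jumps means that all
corners of $d=|f^{q_n}-\id|$ are concave, and at $b'$ the slope of $d$ drops by
at least $c$. Between the corners $|D^2d|\le CS_{q_n}$. So for
$0<t\le c\,\ell_n(b')$ we have
\[
0<d(b'+t)+d(b'-t)\le2d(b')-ct+Ct^2/\ell_n(b').
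\]
Taking for $t$ a small multiple of $\ell_n(b')$ gives \eqref{geom}.

Next, for infinitely many $n$ all points $f^j(b)$, $|j|<q_n$, are at
$\mu$-distance more than $\theta_{n+3}$ from $b'$. Otherwise, for each large $n$
some $j_n$ violates this. Then
\[
\operatorname{dist}((j_n-j_{n+1})\rho,\mathbb Z)\le2\theta_{n+3}<\theta_{n+1},
\qquad|j_n-j_{n+1}|<q_{n+2},
\]
so $j_n=j_{n+1}$. Thus $j_n$ is eventually a constant $j$, and $f^j(b)=b'$,
which is excluded.

Choose $x$ with $0<Dh(x)<\infty$ and, along these $n$, a convergent sequence of
$n$-blocks $I\ni x$. Then $\delta(I)\to0$. By \eqref{dk}, $I^{(2)}$ contains a
$q_n$-preimage $y$ of $b'$, and we may assume $A_1(y)\to t\in[t_2,t_2']$. Every
$q_n$-preimage of $b$ is at $\mu$-distance more than $\theta_{n+3}$ from $y$,
hence at distance at least $c\,\ell_{n+4}(y)$. By Lemma \ref{block} and
\eqref{geom},
\[
\ell_{n+4}(y)/|I|\asymp\ell_{n+4}(b')/\ell_n(b')\ge c .
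\]
So $b'\in Z(t)$ and $b\notin Z(t)$, and Lemma \ref{cluster} applies. \qed

\pf{Theorem \ref{conv}} Let $(\sigma,\rho)$ be exceptional. Take the lists
$(\sqrt\sigma,\sqrt\sigma)$ and $(\sigma)$ if $\sigma\neq1$, and $(2,\frac12)$
and the empty list if $\sigma=1$. No set $Z$ as in Proposition \ref{nec} exists.
So every conjugacy is singular, and (1) fails.

Now let $(\sigma,\rho)$ be not exceptional. It suffices to realize each list
$(e^{s_1},\dots,e^{s_m})$ with product $\sigma$ by a map $HgH^{-1}$ as in Lemma
\ref{limit}. For $m\le1$ take $g$ itself. For $m\ge2$ let $Z_1,Z_2,\dots$ run
through the one-element subsets of $\{1,\dots,m\}$, each infinitely often.

By Lemma \ref{repair} we can start with a function $U_1$ of some type and a
continuous $\nu_1$ with $\|\nu_{U_1}-\nu_1\|_\infty<1/2$. At step $r$ we add
$q_n$ to $l_i$ for $i\in Z_r$, using Lemma \ref{move} with $n$ large. Then we
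apply Lemma \ref{repair} with $\nu=\nu_r$, which does not change the type. This
yields $U_{r+1}$ and a continuous $\nu_{r+1}$ with
\begin{gather*}
\|U_{r+1}-U_r\|_1+\|e^{U_{r+1}}-e^{U_r}\|_1<2^{-r},\\
\|\nu_{r+1}-\nu_r\|_\infty<2^{1-r},\qquad
\|\nu_{U_{r+1}}-\nu_{r+1}\|_\infty<2^{-r-1}.
\end{gather*}

We also take $n$ so large that after step $r$ we have $|l_i-l_j|>r$ for all
$i\in Z_r$ and $j\notin Z_r$. The points $(l_i-l_j)\rho$ of $S^1$ are then at a
distance $\eta_r>0$ from $\{l\rho:|l|\le r\}$. At each later step $r'$ we
require $\theta_n<2^{-r'}\eta_r$. Then each $l_i\rho$ converges in $S^1$, and
the differences of the limits avoid $\{l\rho:|l|\le r\}$ for infinitely many
$r$. So the limits of the points $x_{l_i}$ lie on distinct orbits, and Lemma
\ref{limit} applies. \qed

\pf{Theorem \ref{inv}} Suppose that the list is realized with an absolutely
continuous invariant measure, and take the rotation as $f_2$. Then the product
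is $1$ by Theorem \ref{main}. If $\rho$ is of bounded type, (2) follows from
Proposition \ref{nec}.

Conversely, let the product be $1$, so that $g$ is the rotation, and put
$s_i=\log\sigma_i$. In case (1) the preceding proof gives $f=HgH^{-1}$, whose
invariant measure has density $DH^{-1}$. In case (2) we use, with $\{\cdot\}$
denoting the fractional part, the functions
\[
U(x)=-\sum_{i=1}^ms_i\sum_{j=1}^{l_i}\{x-j\rho\},\qquad\text{for which}\qquad
\psi_U(x)=\sum_{i=1}^ms_i\{x-l_i\rho\}.
\]
Since $\sum s_i=0$, the function $\psi_U$ is a step function. So $U$ has type
$(l_1,\dots,l_m)$ and $\nu_U=0$. Let $Z$ satisfy $\sum_{i\in Z}s_i=0$. Adding
$q_n$ to all $l_i$ with $i\in Z$ changes $U$ by
\[
W(x-q_n\rho)-W(x),\qquad\text{where }
W(x)=-\sum_{i\in Z}s_i\sum_{j=1}^{l_i}\{x-j\rho\}.
\]
This change is uniformly bounded and tends to $0$ in $L^1$ as $n\to\infty$,
whatever $\rho$ is. We repeat the preceding construction with these moves and
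with $\nu_r=0$, letting $Z_r$ run through the sets given by (2), each infinitely
often. Any two indices are separated infinitely often, so the limit points again
lie on distinct orbits. Lemma \ref{limit} gives a piecewise linear map with the
required properties. \qed

\begin{thebibliography}{99}\small
\bibitem{A} A. Adouani, Conjugation between circle maps with several break
points, Ergodic Theory Dynam. Systems 36 (2016).
\bibitem{AM1} A. Adouani, H. Marzougui, Singular measures for class $P$-circle
homeomorphisms with several break points, Ergodic Theory Dynam. Systems 34
(2014).
\bibitem{AM2} A. Adouani, H. Marzougui, Nonrigidity for circle homeomorphisms
with several break points, arXiv:1512.03327.
\bibitem{ADM} H. Akhadkulov, A. Dzhalilov, D. Mayer, On conjugations of circle
homeomorphisms with two break points, arXiv:1110.6125.
\bibitem{AK} D. Anosov, A. Katok, New examples in smooth ergodic theory. Ergodic
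diffeomorphisms, Trans. Moscow Math. Soc. 23 (1970).
\bibitem{CM} J.-P. Conze, J. Marco, Remarks on step cocycles over rotations,
centralizers and coboundaries, arXiv:1302.3075.
\bibitem{DY} R. Douady, J.-C. Yoccoz, Nombre de rotation des diff\'eomorphismes
du cercle et mesures automorphes, Regul. Chaotic Dyn. 4 (1999).
\bibitem{DAT} A. Dzhalilov, H. Akin, S. Temir, Conjugations between circle maps
with a single break point, J. Math. Anal. Appl. 366 (2010).
\bibitem{DK} A. Dzhalilov, K. Khanin, On an invariant measure for homeomorphisms
of a circle with a point of break, Funct. Anal. Appl. 32 (1998).
\bibitem{DL} A. Dzhalilov, I. Liousse, Circle homeomorphisms with two break
points, Nonlinearity 19 (2006).
\bibitem{DMDA} A. Dzhalilov, D. Mayer, S. Djalilov, A. Aliyev, An extension of
Herman's theorem for nonlinear circle maps with two breaks, Rus. J. Nonlin. Dyn.
14 (2018), 553--577.
\bibitem{DMS12} A. Dzhalilov, D. Mayer, U. Safarov, Piecewise-smooth circle
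homeomorphisms with several break points, Izv. Math. 76 (2012).
\bibitem{DMS} A. Dzhalilov, D. Mayer, U. Safarov, Conjugacies between
$P$-homeomorphisms with several breaks, arXiv:1408.5732.
\bibitem{GS} J. Graczyk, G. \'Swi\c atek, Singular measures in circle dynamics,
Comm. Math. Phys. 157 (1993), 213--230.
\bibitem{H} M. Herman, Sur la conjugaison diff\'erentiable des
diff\'eomorphismes du cercle \`a des rotations, Publ. Math. IH\'ES 49 (1979).
\bibitem{Ka} S. Kakutani, On equivalence of infinite product measures, Ann. of
Math. 49 (1948).
\bibitem{KK} K. Khanin, S. Koci\'c, Hausdorff dimension of invariant measure of
circle diffeomorphisms with a break point, Ergodic Theory Dynam. Systems 39
(2019).
\bibitem{KT} K. Khanin, A. Teplinsky, Renormalization horseshoe and rigidity for
circle diffeomorphisms with breaks, Comm. Math. Phys. 320 (2013), 347--377.
\bibitem{KV} K. Khanin, E. Vul, Circle homeomorphisms with weak discontinuities,
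Adv. Soviet Math. 3 (1991), 57--98.
\bibitem{Me} K. Merrill, Cohomology of step functions under irrational
rotations, Israel J. Math. 52 (1985).
\bibitem{Te} A. Teplinsky, A circle diffeomorphism with breaks that is smoothly
linearizable, arXiv:1506.06617.
\bibitem{Tr} F. Trujillo, On the Hausdorff dimension of invariant measures of
piecewise smooth circle homeomorphisms, arXiv:2210.16233.
\end{thebibliography}

\end{document}
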